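\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\ul}{\underline u}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hessian equations in domains with corners]
{Global regularity for real and complex Hessian equations in domains with corners}
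\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the Dirichlet problem for real, complex and quaternionic Hessian equations in piecewise smooth domains with convex corners, given a smooth subsolution. One algebraic condition on the edges is necessary and sufficient for global $C^{1,1}$ regularity to hold for all such data. It is satisfied in every such domain by the $k$-Hessian equation with $k\ge2$, and in every non-degenerate analytic polyhedron by the complex Monge-Amp\`ere equation. We also determine when the solution is $C^2$ up to the corners, and prove $C^{2,\alpha}$ regularity below a sharp exponent.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain whose boundary has edges and vertices. This paper concerns the boundary value problem
\begin{equation}\label{DP}
\begin{split}
F(D^2u)&=\psi(x)\quad\text{in }\Omega,\\
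u&=\varphi(x)\quad\text{on }\partial\Omega.
\end{split}
\end{equation}
The operator $F$ is defined on an open convex cone $\cC$ of symmetric matrices, which contains the positive definite matrices and is not the whole space. We always assume the following.
\begin{itemize}
\item[(F1).] $F\in C(\overline{\cC})$ is positive and real analytic in $\cC$, and $F=0$ on $\partial\cC$.
\item[(F2).] $F$ is concave and homogeneous of degree one, and its derivative $F'(A)$ is positive definite for $A\in\cC$.
\item[(F3).] $\cC$ and $F$ are invariant under $A\mapsto gAg^T$ for $g$ in a closed subgroup $G\subset O(n)$ which acts transitively on $\mathbb S^{n-1}$.
\end{itemize}
The main examples are $\sigma_k^{1/k}$ and $(\sigma_k/\sigma_l)^{1/(k-l)}$, $l<k$, of the eigenvalues of the real, complex or quaternionic Hessian, on the cone where $\sigma_1,\dots,\sigma_k>0$. A function is \emph{admissible} if its Hessian takes values in $\cC$. By a \emph{subsolution} we mean a function $\ul\in C^\infty(\Ob)$, admissible on $\Ob$, with $F(D^2\ul)\ge\psi$ in $\Ob$ and $\ul=\varphi$ on $\partial\Omega$.

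For smooth domains, \eqref{DP} is well understood. The real and complex Monge-Amp\`ere equations were solved in \cite{CNS1,Kr83,CKNS}, and real Hessian equations by Caffarelli-Nirenberg-Spruck \cite{CNS3} and Trudinger \cite{Tr}. Guan-Spruck \cite{GS} and Guan \cite{Gu98,Gu23} replaced the curvature conditions on the boundary by the existence of a subsolution. For complex Hessian equations see Li \cite{Li} and Collins-Picard \cite{CP}, and for quaternionic ones see Zhu \cite{Zh} and Ma-Zhou-Zhu \cite{MZZ}. Recently, Pidaparthy-Rubinstein \cite{PR} obtained smooth solutions for classes of operators with the symmetry (F3).

Much less is known at corners. Solutions of the Poisson equation have unbounded second derivatives in general, already in a square \cite{Gr}. B\l ocki \cite{Bl} proved interior regularity for the complex Monge-Amp\`ere equation in polydiscs, and Gehring \cite{Ge} studied the solvability of the $k$-Hessian equation in nonsmooth domains. For the real Monge-Amp\`ere equation, Le-Savin \cite{LS} proved global $C^{2,\alpha}$ estimates in convex polygons, given a strict subsolution, and showed that conical singularities can occur without a subsolution. Huang-Shen then treated polytopes of every dimension.

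\begin{theoremA}[Theorem 1.1 of \cite{HS}]
Let $\Omega$ be a bounded convex polytope, $0<f\in C^\beta(\Ob)$ and $\varphi\in C^{2,\beta}(\Ob)$. If the problem $\det D^2u=f$, $u|_{\partial\Omega}=\varphi$ has a convex subsolution of class $C^2(\Ob)$, then its convex solution lies in $C^{1,1}(\Ob)$ and is $C^2$ off the $(n-3)$-skeleton. It lies in $C^2(\Ob)$ if, on this skeleton, $\det D^2\varphi=f$ and no dihedral angle is obtuse in the metric $D^2\varphi$.
\end{theoremA}

Thus $\sigma_1$ and $\sigma_n$ behave in opposite ways, and one would like to know which equations \eqref{DP} have globally bounded second derivatives, and at which corners. To our knowledge this has been open for the $k$-Hessian equation in a cube when $1<k<n$, and for the complex Monge-Amp\`ere equation in the bidisc. The proof of Theorem A uses the convexity of $u$ and the local theorems of Caffarelli \cite{Ca} and Savin \cite{Sa}, which belong to the real Monge-Amp\`ere equation. Here we answer the question for all operators satisfying (F1)--(F3), and we allow curved faces.

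\begin{definition}[{\bf Curvilinear polytope}]
A bounded domain $\Omega$ is a curvilinear polytope if
$$\Omega=\{x\in U:\rho_1(x)>0,\dots,\rho_q(x)>0\}$$
for an open set $U\supset\Ob$ and functions $\rho_i\in C^\infty(\R^n)$ with the following property. Each $p\in\partial\Omega$ is the origin of smooth local coordinates in which the $\rho_i$ vanishing at $p$ are linear, and define distinct facets of the cone where they are all positive.
\end{definition}

Convex polytopes, simple or not, and transversal intersections of smooth domains are of this kind. No condition is imposed on the curvature of the faces. We use the following notation.
\begin{itemize}
\item $\la A,B\ra=\tr(AB)$.
\item $I(p)=\{i:\rho_i(p)=0\}$, and $V_p=\{y:\nabla\rho_i(p)\cdot y>0,\ i\in I(p)\}$ is the tangent cone at $p\in\partial\Omega$.
\item $\Gamma_{n-2}$ and $\Gamma_{n-3}$ are the sets of $p\in\partial\Omega$ with $\#I(p)\ge2$ and $\#I(p)\ge3$. We assume $\Gamma_{n-2}\neq\emptyset$ and put $r(x)=\dist(x,\Gamma_{n-2})$.
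\item The \emph{edge} $E_{ij}$, $i\ne j$, is the closure of $\{p\in\partial\Omega:I(p)=\{i,j\}\}$.
\item $N_{ij}=\nabla\rho_i\otimes\nabla\rho_j+\nabla\rho_j\otimes\nabla\rho_i$. On $E_{ij}$ this is the Hessian of $\rho_i\rho_j$.
\end{itemize}

\begin{definition}[{\bf Edge condition}]
The pair $(F,\Omega)$ satisfies the edge condition if
\begin{equation}\tag{E}\label{E}
N_{ij}(p)\notin\overline{\cC}\quad\text{for all }i\ne j\text{ and }p\in E_{ij}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm1}
Let $\Omega$ be a curvilinear polytope, let $\varphi,\psi\in C^\infty(\Ob)$ with $\psi>0$, and let $\ul$ be a subsolution of \eqref{DP}.
\begin{itemize}
\item[(1).] If \eqref{E} holds, then \eqref{DP} has a unique admissible solution
$$u\in C^{1,1}(\Ob)\cap C^\infty(\Ob\setminus\Gamma_{n-2}).$$
Its $C^{1,1}$ norm is bounded in terms of $F$, $\Omega$, $\ul$, $\|\psi\|_{C^2}$ and $\min\psi$.
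\item[(2).] If \eqref{E} fails at a point where $F(D^2\ul)>\psi$, then \eqref{DP} has no admissible solution in $C^2(\Omega)\cap C^{1,1}(\Ob)$.
\end{itemize}
\end{theorem}

Part (2) applies to $\varphi=\ul=|x|^2/2$, $\psi=F(I)/2$ whenever \eqref{E} fails.

\begin{remark}
The matrix $N_{ij}$ has one positive and one negative eigenvalue, and the others vanish. Hence $\sigma_2(N_{ij})<0$, and for the real $k$-Hessian and quotient equations with $k\ge2$, condition \eqref{E} holds in every curvilinear polytope. For $k=1$ it says that all dihedral angles are acute.
\end{remark}

\begin{remark}
For the complex $k$-Hessian equation with $k\ge2$, the Hermitian part of $N_{ij}$ has signature $(1,1)$ where $\partial\rho_i\wedge\partial\rho_j\ne0$, and \eqref{E} holds there. At the other points of $E_{ij}$ it has rank at most one, and \eqref{E} says that the dihedral angle is acute. Thus \eqref{E} holds in every non-degenerate analytic polyhedron, by which we mean that $\rho_i=1-|f_i|^2$ with $f_i$ holomorphic and $df_i(p)$, $i\in I(p)$, linearly independent over $\mathbb C$. In the lens $B_1(a)\cap B_1(-a)$ it holds if and only if $|a|>1/\sqrt2$.
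\end{remark}

Along an edge, the boundary values fix the Hessian up to a multiple of $N_{ij}$. Under \eqref{E} we define, for $p\in E_{ij}$,
\begin{equation*}
\begin{split}
s_{ij}(p)&=\text{the largest root $s$ of }F\big(D^2\ul(p)+sN_{ij}(p)\big)=\psi(p),\\
H_{ij}(p)&=D^2\ul(p)+s_{ij}(p)N_{ij}(p).
\end{split}
\end{equation*}
Let $\theta_{ij}(p)$ be the dihedral angle between the faces $i$ and $j$ at $p$, in linear coordinates which turn $\la F'(H_{ij}(p)),D^2\cdot\ra$ into the Laplacian. By Lemma \ref{lem-roots}, $s_{ij}$ is well defined and $\theta_{ij}\le\pi/2$, with strict inequality where $F(D^2\ul)>\psi$.

\begin{theorem}\label{thm2}
Let $u$ be the solution given by Theorem \ref{thm1}(1), and suppose that $u\not\equiv\ul$.
\begin{itemize}
\item[(1).] $u\in C^2(\Ob\setminus\Gamma_{n-3})$, and $D^2u=H_{ij}$ on $E_{ij}\setminus\Gamma_{n-3}$.
\item[(2).] $u\in C^2(\Ob)$ if and only if every $p\in\Gamma_{n-3}$ satisfies
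\begin{itemize}
\item[(C1).] $F(D^2\varphi(p))=\psi(p)$;
\item[(C2).] $\la F'(D^2\varphi(p)),N_{ij}(p)\ra\le0$ for every edge $E_{ij}$ containing $p$.
\end{itemize}
\item[(3).] If {\rm(C1)} fails at $p\in\Gamma_{n-3}$, then $t^{-2}(u-\ul)(p+ty)$ converges in $V_p$ as $t\to0^+$. The limit is homogeneous of degree two, is not a polynomial, and depends only on $F$, $V_p$, $D^2\varphi(p)$ and $\psi(p)$.
\end{itemize}
\end{theorem}

For the real Monge-Amp\`ere equation, (C1) and (C2) are the two conditions of Theorem A.

\begin{theorem}\label{thm3}
In the setting of Theorem \ref{thm2}, suppose that $u$ is $C^2$ up to the boundary near $p_0\in\Gamma_{n-2}$, which is automatic if $p_0\notin\Gamma_{n-3}$. Let $\alpha\in(0,1)$ satisfy
$$(2+\alpha)\,\theta_{ij}(p_0)<\pi\quad\text{for every edge $E_{ij}$ containing $p_0$}.$$
Then $u$ is $C^{2,\alpha}$ up to the boundary near $p_0$.
\end{theorem}

The constant $\pi$ cannot be increased (Remark \ref{rem-sharp}). If $\Gamma_{n-3}=\emptyset$, as for a half ball, a finite cylinder or the bidisc, then \eqref{E} and a subsolution which is strict on the edges give $u\in C^{2,\alpha}(\Ob)$ for some $\alpha>0$. When the faces are flat or Levi flat, we can also let $\psi$ vanish.

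\begin{theorem}\label{thm4}
Assume \eqref{E}. Suppose either that $\Omega$ is a convex polytope, or that $F$ depends only on the complex Hessian and the faces of $\Omega$ are Levi flat. Let $\psi\in C^{1,1}(\R^n)$ be nonnegative in $\Omega$, and suppose that \eqref{DP} has a subsolution. Then there is $u\in C^{1,1}(\Ob)$ with $u=\varphi$ on $\partial\Omega$, such that $D^2u\in\overline{\cC}$ and $F(D^2u)=\psi$ almost everywhere.
\end{theorem}

For instance, let $\varphi$ be smooth and strictly plurisubharmonic on the closure of a polydisc, or of any non-degenerate analytic polyhedron. Then the maximal plurisubharmonic function with boundary values $\varphi$ is $C^{1,1}$ up to the boundary.

Our starting point is an idea of Huang-Shen \cite[Section 3]{HS}. In a wedge, the quadratic polynomials with given boundary values form an ordered family $P+sx_1x_2$, and a solution can be identified by sliding $s$. We first use the curved family $\ul+s\rho_i\rho_j$ before any regularity is known. Condition \eqref{E} says that it leaves $\cC$ for large $s$, and this gives $0\le u-\ul\le Cr^2$ without convexity. That is exactly the bound needed to run the boundary estimates of \cite{CKNS,Tr,Gu98} at the scale $r$, uniformly on domains with rounded corners, so no interior estimate is required at this stage. We then slide again in the blow-up limits. The barriers of Lemmas \ref{lem-cone} and \ref{lem-hopf} are also adapted from \cite{HS}. We assume more smoothness of the data than Theorem A does, so that theorem is not contained in ours.

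Section 2 contains the $C^{1,1}$ estimate and the proof of Theorem \ref{thm1}(1). Liouville theorems in polyhedral cones are proved in Section 3. They give Theorem \ref{thm1}(2) and Theorem \ref{thm2} in Sections 4 and 5. Theorems \ref{thm3} and \ref{thm4} are proved in Sections 6 and 7, and the Appendix verifies some elementary geometric facts.

\section{The $C^{1,1}$ estimate}
For $A\in\cC$ and $B\in\overline{\cC}$ we have $A+B\in\cC$, and (F2) gives
\begin{equation}\label{conc}
\la F'(A),B\ra\ge F(B),\qquad \la F'(A),A\ra=F(A),\qquad F(A+B)\ge F(A)+F(B).
\end{equation}
The matrix $F'(I)$ commutes with $G$, so it is a multiple of $I$. By \eqref{conc}, admissible functions are therefore subharmonic. Since $F'>0$, for each compact $K\subset\cC$ and $a>0$ there is $\kappa>0$ such that
\begin{equation}\label{strict}
A+a\,e\otimes e-2\kappa I\in\cC,\quad F(A+a\,e\otimes e-2\kappa I)\ge F(A)\quad\text{for }A\in K,\ |e|=1.
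\end{equation}

Fix a smooth convex function $\chi$ on $\R$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. We round off the corners by setting
$$\Omega_\ep=\Big\{x\in U:\sum_{i=1}^q\chi(\rho_i(x)/\ep)<1\Big\}\subset\Omega .$$
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem-geom}
There are constants $c_0,C_0>0$ such that the following hold.
\begin{itemize}
\item[(a).] $\Gamma_{n-2}$ is the union of the edges. On $E_{ij}$ the vectors $\nabla\rho_i,\nabla\rho_j$ are independent, and $E_{ij}$ is relatively open in $\Ob\cap\{\rho_i=\rho_j=0\}$.
\item[(b).] If $p\in\partial\Omega$ and $J\subset I(p)$, then each $x\in\Ob$ near $p$ is within distance $C\sum_{l\in J}\rho_l(x)$ of $\Ob\cap\{\rho_l=0,\ l\in J\}$. Moreover $r\le C_0(\rho_i+\rho_j)$ in $\Ob$ for all $i\ne j$.
\item[(c).] For each $x\in\Ob$ there is a unit vector $e$ such that $\partial_e\rho_l(x)\ge c_0$ whenever $\rho_l(x)\le c_0$.
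\item[(d).] Let $\ep$ be small, $x_0\in\partial\Omega_\ep$ and $R=c_0(r(x_0)+\ep)$. In $B_1$, the set $R^{-1}(\Omega_\ep-x_0)$ equals $\{\rho>0\}$ for a smooth function $\rho$ with $\rho(0)=0$, $|\nabla\rho(0)|\ge1/C_0$ and $\|\rho\|_{C^4(B_1)}\le C_0$.
\end{itemize}
\end{lemma}

In particular $\Omega_\ep$ is smooth. By (b), there is $c>0$ such that the ball $B_{cr(x)}(x)$, $x\in\Ob$, meets at most one of the sets $\{\rho_i=0\}$.

In this section we assume \eqref{E}. Up to Lemma \ref{lem-bdry}, $u\in C^\infty(\Ob_\ep)$ is admissible and solves
\begin{equation}\label{DPe}
F(D^2u)=\psi\ \text{ in }\Omega_\ep,\qquad u=\ul\ \text{ on }\partial\Omega_\ep,
\end{equation}
where $0<\psi\le F(D^2\ul)$. Throughout the paper we write
$$v=u-\ul,\qquad \cL=\la F'(D^2u),D^2\cdot\ra,\qquad \cT=\tr F'(D^2u).$$
The constants $c,C$ depend on $F$, $\Omega$, $\ul$ and $\|\psi\|_{C^2}$. They never depend on $\ep$, and they do not depend on $\min\psi$ before Lemma \ref{lem-bdry}. From \eqref{conc} and the differentiated equation, for unit vectors $e$,
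\begin{equation}\label{lin}
\cT\ge F(I),\qquad \cL v\le0,\qquad|\cL v_e|\le C\cT,\qquad \cL u_{ee}\ge-C\cT .
\end{equation}
Hence $v\ge0$. We shall use Guan's barrier \cite{Gu98} in the following form.

\begin{lemma}\label{lem-barrier}
Given $a,b>0$, there are $\kappa,t_0>0$ with the following property. Let $\rho$ be smooth, $0<t\le t_0$ and $\beta=v+2t\rho-\rho^2$. At points where $0\le\rho\le t$, $|\nabla\rho|\ge a$ and $|D^2\rho|\le b$, we have
$$\beta\ge t\rho,\qquad\cL\beta\le-\kappa\cT.$$
\end{lemma}

\begin{proof}
By \eqref{conc} and \eqref{strict}, there is $\kappa>0$ with
$$\la F'(D^2u),D^2\ul+2\nabla\rho\otimes\nabla\rho-2\kappa I\ra\ge F(D^2\ul)\ge\psi=\cL u.$$
Therefore
$$\cL\beta=\cL v-2\la F'(D^2u),\nabla\rho\otimes\nabla\rho\ra+2(t-\rho)\cL\rho\le(-2\kappa+2tb)\cT,$$
and we take $t_0=\kappa/(2b)$.
\end{proof}

The next lemma is the only place in this section where \eqref{E} is used directly.

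\begin{lemma}\label{lem-growth}
We have $0\le v\le Cr^2$ and $|\nabla v|\le C(r+\ep)$ in $\Ob_\ep$.
\end{lemma}

\begin{proof}
{\it Step 1.} Since $\Delta v\ge-C$, we have $v\le C$. By Lemma \ref{lem-geom}(c), $\Delta(1-e^{-\Lambda\rho_i})\le-c$ in $\Omega\cap\{\rho_i<c_0\}$ for a large constant $\Lambda$. The maximum principle gives
\begin{equation}\label{lip}
v\le C\rho_i\quad\text{in }\Ob_\ep,\qquad i=1,\dots,q.
\end{equation}

{\it Step 2.} Fix a nonempty edge $E_{ij}$, and let $U_\delta=\{x\in\Ob:\dist(x,E_{ij})\le\delta\}$. By \eqref{E} and Lemma \ref{lem-geom}(a), we can fix $\delta>0$ so that
$$\dist\big(D^2(\rho_i\rho_j),\overline{\cC}\big)\ge c\ \text{ in }U_\delta,\qquad \max(\rho_i,\rho_j)\ge c\ \text{ on }\Ob\cap\{\dist(\cdot,E_{ij})=\delta\}.$$
For large $s$, \eqref{lip} shows that $v\le s\rho_i\rho_j$ on the boundary of $U_\delta\cap\Ob_\ep$. If $v-s\rho_i\rho_j$ had an interior maximum, then $D^2\ul+sD^2(\rho_i\rho_j)\ge D^2u$ at that point, so that
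$$s^{-1}D^2\ul+D^2(\rho_i\rho_j)\in\cC.$$
This is impossible for large $s$. Thus $v\le C\rho_i\rho_j$ in $U_\delta\cap\Ob_\ep$. As the edges cover $\Gamma_{n-2}$, we obtain $v\le Cr^2$.

{\it Step 3.} Let $x_0\in\partial\Omega_\ep$, and take $R,\rho$ from Lemma \ref{lem-geom}(d). In $B_1\cap\{\rho>0\}$, the function $R^{-2}v(x_0+Ry)$ lies between $0$ and $C$, its Laplacian is at least $-C$, and it vanishes on $\{\rho=0\}$. The exterior ball barrier bounds its gradient at $0$. Hence $|\nabla v|\le C(r+\ep)$ on $\partial\Omega_\ep$. Applying the maximum principle to $\pm v_e+C|x|^2$, we get $|\nabla v|\le C$ in $\Omega_\ep$.

{\it Step 4.} Let $i\neq j$. By Lemma \ref{lem-geom}(c), Lemma \ref{lem-barrier} applies to $\rho=\rho_i+\rho_j$ in $\Omega_\ep\cap\{\rho<t\}$, for a fixed small $t$. On the boundary of this set, Step 3 and Lemma \ref{lem-geom}(b) give $|v_e|\le C(\rho+\ep)$. By \eqref{lin}, the maximum principle and \eqref{lip},
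$$|v_e|\le C(\beta+\ep)\le C(\rho_i+\rho_j+\ep)$$
in this set. The bound $|v_e|\le C(\rho_i+\rho_j+\ep)$ also holds where $\rho\ge t$, by Step 3. Given $x$, we choose $E_{ij}$ to be an edge nearest to $x$. Then $\rho_i(x)+\rho_j(x)\le Cr(x)$, and the lemma follows.
\end{proof}

For $x_0\in\partial\Omega_\ep$, to \emph{normalize at $x_0$} will mean to replace $u,\ul,\psi$ by
$$R^{-2}u(x_0+Ry),\qquad R^{-2}\ul(x_0+Ry),\qquad\psi(x_0+Ry),$$
with $R$ and $\rho$ as in Lemma \ref{lem-geom}(d). This changes neither the Hessians nor the unit normals, and \eqref{lin} and Lemma \ref{lem-barrier} remain valid. The $C^2$ norms of $D^2\ul$ and $\psi$ stay bounded, and by Lemma \ref{lem-growth} we now have $|v|+|\nabla v|\le C$. Put $D=B_\delta\cap\{\rho>0\}$ and $\nu=\nabla\rho/|\nabla\rho|$, where $\delta$ is a small constant such that $|\nabla\rho|\geq c$ in $B_\delta$ and Lemma \ref{lem-barrier} applies in $D$. For $W\in C^2(\overline D)$ we have
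\begin{equation}\label{principle}
\left.\begin{array}{l}\cL W\ge-C\cT\text{ and }W\le C\text{ in }D,\\ W\le0\text{ on }\{\rho=0\},\quad W(0)=0\end{array}\right\}\quad\Longrightarrow\quad W_\nu(0)\le C'.
\end{equation}
Indeed, $W\le C_1|y|^2+C_2\beta$ in $D$ if we choose first $C_1$ and then $C_2$ large.

\begin{lemma}\label{lem-mixed}
Let $P=I-\nu\otimes\nu$. Then $|D^2u\,P|\le C$ on $\partial\Omega_\ep$.
\end{lemma}

\begin{proof}
Normalize at a boundary point. In $D$, write
$$H=D^2u,\qquad F'=F'(H)=(F^{kl}),\qquad M=F'H,\qquad Q=|(F')^{1/2}HP|^2.$$
Then $|MP|\le\sqrt{\cT Q}$. We claim that
\begin{equation}\label{M}
|M|\le C\big(\cT+\sqrt{\cT Q}\big).
\end{equation}
Since $M=MP+(M\nu)\nu^T$, it suffices to estimate $M\nu$. From $\tr M=\psi$ we get $\nu\cdot M\nu=\psi-\tr(MP)$. Let $Y$ belong to the Lie algebra of $G$. Differentiating $F(e^{tY}He^{-tY})=F(H)$ at $t=0$ gives $\tr(YM)=0$, that is,
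$$Y\nu\cdot M\nu=\tr(YMP).$$
By (F3), every unit vector orthogonal to $\nu$ has the form $Y\nu$ with $|Y|\le C$. This proves \eqref{M}.

The vector field $X=P\nabla v$ is bounded and vanishes on $\{\rho=0\}$. Its components satisfy
$$\partial_kX_a=(HP)_{ka}+O(1),\qquad \cL X_a=2\sum_{k,b}(\partial_kP_{ab})M_{kb}+O(\cT).$$
Thus $\sum F^{kl}\partial_kX_a\partial_lX_a\ge Q/2-C\cT$. As in \cite{CKNS} we add a quadratic term, and put $W=\pm X_a+|X|^2$. By \eqref{M},
$$\cL W\ge Q-C\sqrt{\cT Q}-C\cT\ge-C\cT.$$
Now \eqref{principle} gives $|\partial_\nu X(0)|\le C$. The tangential derivatives of $X$ vanish at $0$, so $|HP|\le C$ there.
\end{proof}

Consequently, on $\partial\Omega_\ep$,
\begin{equation}\label{split}
D^2u=A+\lambda\,\nu\otimes\nu,\qquad|A|\le C,\qquad\lambda=u_{\nu\nu}\ge-C,
\end{equation}
where the last inequality comes from $\Delta u>0$. To bound $\lambda$ from above, let $\cK$ be the closure of the set of pairs
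$$(L,\omega)=\frac{(F'(B),1)}{\tr F'(B)},\qquad B\in\cC.$$
It is compact, and $G$ acts on it by conjugating $L$. Each $(L,\omega)\in\cK$ satisfies $L\ge0$, $\tr L=1$, $\omega\geq0$, and $\la L,B\ra\ge\omega F(B)$ for all $B\in\cC$. Define
$$\gamma(H,\nu,f)=\min\{\la L,H\ra-\omega f:\ (L,\omega)\in\cK,\ L\nu=0\},$$
with $\gamma=+\infty$ if there is no such pair.

\begin{lemma}\label{lem-gap}
Let $\nu$ be a unit vector.
\begin{itemize}
\item[(a).] If $H$ lies in a compact set $K\subset\cC$ and $f\le F(H)$, then $\gamma(H,\nu,f)\ge c(K)>0$.
\item[(b).] Let $H=A+\lambda\,\nu\otimes\nu\in\cC$. If $|A|+F(H)\le C_1$ and $\gamma(H,\nu,F(H))\ge c_1>0$, then $\lambda\le C(F,C_1,c_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a). If $L\nu=0$, then \eqref{strict} gives $\la L,H\ra-2\kappa=\la L,H+\nu\otimes\nu-2\kappa I\ra\ge\omega f$.

(b). By (F3) we may fix $\nu$. Suppose that $H_k=A_k+\lambda_k\nu\otimes\nu$ satisfy the hypotheses and $\lambda_k\to+\infty$. Let $f_k=F(H_k)$, and let $(L_k,\omega_k)\in\cK$ correspond to $B=H_k$. Then
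$$\la L_k,A_k\ra+\lambda_k\,\nu\cdot L_k\nu=\omega_kf_k.$$
Along a subsequence $(L_k,\omega_k,A_k,f_k)\to(L,\omega,A,f)$, with $L\nu=0$ and $\la L,A\ra\le\omega f$. This contradicts $\la L,A_k\ra-\omega f_k=\la L,H_k\ra-\omega f_k\ge c_1$.
\end{proof}

\begin{lemma}\label{lem-bdry}
We have $|D^2u|\le C$ in $\Ob_\ep$, where $C$ now depends also on $\min\psi$.
\end{lemma}

\begin{proof}
We first bound $\gamma_0=\min_{\partial\Omega_\ep}\gamma(D^2u,\nu,\psi)$ from below, by Trudinger's minimum point argument \cite{Tr}. The point is that $\gamma$ is unchanged by normalization, so the scale at which the minimum occurs does not matter.

We may assume that $\gamma_0$ is finite. It is nonnegative, and it is attained at some $x_0$ and $(L,\omega)$. Normalize at $x_0$ and put $e=\nu(0)$. A smooth local section of $G\to\mathbb S^{n-1}$, $g\mapsto ge$, provides $g(y)\in G$ with $g(y)e=\nu(y)$, $g(0)=I$ and $\|g\|_{C^2(B_\delta)}\le C$, after decreasing $\delta$. Let $L(y)=g(y)Lg(y)^T$. Then $(L(y),\omega)\in\cK$ and $L(y)\nu(y)=0$. On $\{\rho=0\}$ we have $PD^2vP=(v_e/\partial_e\rho)PD^2\rho P$. Hence
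\begin{equation}\label{tru}
b-\mu v_e\ge\gamma_0\quad\text{on }\{\rho=0\}\cap B_\delta,\quad\text{with equality at }0,
\end{equation}
where the functions
$$b=\la L(y),D^2\ul\ra-\omega\psi,\qquad\mu=-\la L(y),D^2\rho\ra/\partial_e\rho$$
are bounded in $C^2$. By Lemma \ref{lem-gap}(a), $b(0)\ge c_1>0$.

Suppose that $\gamma_0<c_1/2$. Then $\mu(0)v_e(0)\ge c_1/2$. As $0\le v_e(0)\le C$, we get $\mu\ge c$ in $B_\delta$, after decreasing $\delta$ once more. By \eqref{lin} and \eqref{tru}, we can apply \eqref{principle} to $W=v_e-(b-\gamma_0)/\mu$, and we find $v_{ee}(0)\le C$. By \eqref{split}, $D^2u(x_0)$ lies in the compact set $\{B\in\cC:|B|\le C,\ F(B)\ge\min\psi\}$. Lemma \ref{lem-gap}(a) then gives $\gamma_0\ge c$.

So $\gamma_0\ge c$ in all cases, and $|D^2u|\le C$ on $\partial\Omega_\ep$ by \eqref{split} and Lemma \ref{lem-gap}(b). By \eqref{lin}, for any unit vector $\xi$ the function $u_{\xi\xi}+C|x|^2$ attains its maximum on $\partial\Omega_\ep$. Together with $\Delta u>0$ this proves the lemma.
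\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(1)]
On a compact set $K\subset\cC$, the function $F$ agrees with the concave uniformly elliptic operator $\min_{B\in K}\la F'(B),\cdot\ra$. For such operators, the theorems of Evans and Krylov give local $C^{2,\alpha}$ estimates, in the interior and up to smooth portions of the boundary carrying smooth data (see \cite{Kr83}, \cite[Chapter 17]{GT} and \cite{SS}). Higher derivatives of $u$ are then bounded by Schauder theory.

Lemma \ref{lem-bdry} applies uniformly to the right-hand sides $(1-t)F(D^2\ul)+t\psi$, $0\le t\le1$. The method of continuity, started from $\ul$, therefore solves \eqref{DPe}. Near any compact subset of $\Ob\setminus\Gamma_{n-2}$, the domains $\Omega_\ep$ and $\Omega$ coincide for small $\ep$. Letting $\ep\to0$ along a subsequence, we obtain an admissible solution $u\in C^\infty(\Ob\setminus\Gamma_{n-2})$ of \eqref{DP}, with $|D^2u|\le C$ and $0\le v\le Cr^2$. Since $\Omega$ is Lipschitz, $u\in C^{1,1}(\Ob)$. Uniqueness follows from the maximum principle.
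\end{proof}

The same local estimates, applied after rescaling the balls $B_{cr(x)}(x)$ to unit size, show that
\begin{equation}\label{third}
|D^3u|\le C/r\quad\text{in }\Ob\setminus\Gamma_{n-2}.
\end{equation}

\section{Liouville theorems in polyhedral cones}
Let $V=\{\ell_1>0,\dots,\ell_m>0\}$ be a nonempty cone, where $m\ge2$ and the linear forms $\ell_i$ define distinct facets. Let $\cX$ be the space of functions in $C^2(V)\cap C(\overline V)$ which have bounded Hessian and vanish on $\partial V$. Given $A\in\cC$ and a constant $f$ with $0<f\le F(A)$, we study the problem
\begin{equation}\label{cone}
w\in\cX,\qquad A+D^2w\in\cC,\qquad F(A+D^2w)=f\quad\text{in }V.
\end{equation}
For a solution, $A+D^2w$ stays in a compact subset of $\cC$, so $F'(A+D^2w)$ is bounded. All our sliding arguments rest on the following lemma.

\begin{lemma}\label{lem-slide}
Let $z\in\cX$ be nonnegative. Suppose that $\la a(y),D^2z\ra\le-\delta<0$ in $V$, where $a(y)\ge0$ is a bounded matrix function. Then for every $w\in\cX$ there is $\eta>0$ such that $z\ge\eta|w|$ in $V$.
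\end{lemma}

\begin{proof}
In this proof $d$ is the distance to $\partial V$, and $r\ge d$ is the distance to the set where two facets meet. On that set $\nabla w=0$. Hence $|\nabla w|\le Cr$ and $|w|\le Crd$.

If $B_R(y')\subset V$, the maximum principle gives $z\ge c(R^2-|\cdot-y'|^2)$ in this ball, where $c=\delta/(4\sup\tr a)$. Let $y\in V$ and $R=c_1r(y)$. As in Lemma \ref{lem-geom}(b), we can fix $c_1$ so that $B_{2R}(y)$ meets at most one of the hyperplanes $\{\ell_i=0\}$. If $d=d(y)\ge R$, we use the ball $B_d(y)$ and get $z(y)\ge cRd$. If $d<R$, we use the ball of radius $R$ which touches $\partial V$ from inside at the point nearest to $y$. It gives $z(y)\ge c(R^2-(R-d)^2)\ge cRd$. Thus $z\ge cc_1rd$.
\end{proof}

\begin{theorem}\label{thm-unique}
If $F(A)>f$, then \eqref{cone} has at most one nonnegative solution, and such a solution is homogeneous of degree two.
\end{theorem}

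\begin{proof}
Let $w,\tilde w\ge0$ be solutions, and let $\lambda$ be the largest number in $[0,1]$ with $z=w-\lambda\tilde w\ge0$. By \eqref{conc} and concavity,
$$\la F'(A+D^2w),D^2z\ra\le f-F(A+\lambda D^2\tilde w)\le-(1-\lambda)(F(A)-f).$$
If $\lambda<1$, Lemma \ref{lem-slide} allows us to increase $\lambda$. So $w\ge\tilde w$, and $w=\tilde w$ by symmetry. Homogeneity follows by taking $\tilde w(y)=t^{-2}w(ty)$.
\end{proof}

Next we consider the family $s\ell_1\ell_2$. Put
$$N=D^2(\ell_1\ell_2),\qquad h(s)=F(A+sN),\qquad S=\{s:A+sN\in\cC,\ h(s)\ge f\}.$$

\begin{lemma}\label{lem-roots}
Suppose $N\notin\overline{\cC}$. Then $S$ is a closed interval containing $0$, with a finite right endpoint $s_+$. Moreover:
\begin{itemize}
\item[(a).] $h(s_+)=f$ and $h'(s_+)\le0$, with $h'(s_+)<0$ if $F(A)>f$;
\item[(b).] $h>f$ in the interior of $S$;
\item[(c).] $s_+=0$ if and only if $F(A)=f$ and $\la F'(A),N\ra\le0$.
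\end{itemize}
\end{lemma}

\begin{proof}
The open interval $\{s:A+sN\in\cC\}$ is bounded above because $N\notin\overline{\cC}$. On it $h$ is concave and analytic, and $h$ tends to $0$ at any finite endpoint. This gives the first assertion and (a). If $h=f$ at an interior point of $S$, then $h\equiv f$ on $S$ by concavity, and on the whole interval by analyticity. That is impossible, so (b) holds. Finally, (c) follows from (a), (b) and concavity.
\end{proof}

For $L>0$, consider coordinates in which $\la L,D^2\cdot\ra$ is the Laplacian. The angle of the wedge $\{\ell_1>0,\ell_2>0\}$ in these coordinates is acute if $\la L,N\ra<0$, and right if $\la L,N\ra=0$. Since $h'(s)=\la F'(A+sN),N\ra$, part (a) gives the properties of $\theta_{ij}$ stated in the Introduction.

\begin{theorem}\label{thm-wedge}
Let $m=2$, and let $w$ solve \eqref{cone}.
\begin{itemize}
\item[(a).] The quotient $w/(\ell_1\ell_2)$ is bounded, and its infimum $\underline s$ satisfies
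$$A+\underline sN\notin\{B\in\cC:F(B)>f\}.$$
\item[(b).] Suppose that $N\notin\overline{\cC}$ and $w\ge\sigma\ell_1\ell_2$, where $\sigma$ is $s_+$ or an interior point of $S$. Then $w=s_+\ell_1\ell_2$.
\end{itemize}
\end{theorem}

\begin{proof}
Use $\ell_1,\ell_2$ as the first two coordinates and integrate the mixed derivative of $w$. This gives
\begin{equation}\label{ratio}
|w|\le C(\ell_1,\ell_2)\,\|D^2w\|_{L^\infty}\,\ell_1\ell_2 .
\end{equation}
If (a) were false, then $z=w-\underline s\ell_1\ell_2\ge0$ would satisfy
$$\la F'(A+D^2w),D^2z\ra\le f-F(A+\underline sN)<0.$$
Lemma \ref{lem-slide} would give $z\ge\eta\ell_1\ell_2$, against the definition of $\underline s$.

For (b), part (a) and Lemma \ref{lem-roots}(b) show that $\underline s\ge s_+$. Suppose that $\overline s=\sup w/(\ell_1\ell_2)$ exceeds $s_+$. Choose $s\in(s_+,\overline s)$ with $A+sN\in\cC$, and let $L=F'(A+sN)$. Then $h(s)<f$ and $\la L,N\ra=h'(s)<0$. The function $z=\overline s\ell_1\ell_2-w\ge0$ satisfies
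$$\la L,D^2z\ra=\la L,A+\overline sN\ra-\la L,A+D^2w\ra\le h(s)-f<0.$$
Again $z\ge\eta\ell_1\ell_2$, a contradiction. Hence $\underline s=\overline s=s_+$.
\end{proof}

The last Liouville theorem uses the spherical barrier of \cite[Theorems 3.1 and 3.2]{HS}. For $L>0$, pass to linear coordinates in which $\la L,D^2\cdot\ra=\Delta$. Define $\mu(V,L)$ as the positive root of $\mu(\mu+n-2)=\lambda_1(V\cap\mathbb S^{n-1})$, where $\lambda_1$ is the first Dirichlet eigenvalue. For a wedge of angle $\theta$ it equals $\pi/\theta$, and it increases strictly when $V$ is replaced by a smaller convex cone.

\begin{lemma}\label{lem-cone}
Let $0<\mu<\mu(V,L)$. There are an open cone $V'\supset\overline V\setminus\{0\}$ and a function $\Phi$, smooth on $\overline{V'}\setminus\{0\}$ and homogeneous of degree $\mu$, such that
$$\Phi\ge c|y|^\mu,\qquad\la L,D^2\Phi\ra\le-c|y|^{\mu-2}\quad\text{in }V'.$$
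\end{lemma}

\begin{proof}
Take $L=I$. Since $V\cap\mathbb S^{n-1}$ is a Lipschitz domain, a small neighbourhood $\Sigma$ of its closure still has $\lambda_1(\Sigma)>\mu(\mu+n-2)$. Let $\phi>0$ be the first eigenfunction of $\Sigma$. We take $\Phi=|y|^\mu\phi(y/|y|)$, and for $V'$ the cone over a neighbourhood compactly contained in $\Sigma$.
\end{proof}

\begin{theorem}\label{thm-zero}
Suppose that $N\notin\overline{\cC}$, $F(A)=f$ and $\la F'(A),N\ra\le0$. Then the only nonnegative solution of \eqref{cone} is $w=0$.
\end{theorem}

\begin{proof}
For $m=2$ this is Theorem \ref{thm-wedge}(b) with $\sigma=s_+=0$. Let $m\ge3$ and $L=F'(A)$. Then $V$ is strictly contained in a wedge whose angle with respect to $L$ is at most $\pi/2$, so $\mu(V,L)>2$. Take $\Phi$ from Lemma \ref{lem-cone} with $\mu>2$. We have $w\le C|y|^2$, and $\la L,D^2w\ra\ge f-F(A)=0$ by \eqref{conc}. The maximum principle in $V\cap B_R$, with $R\to\infty$, gives $w\le\eta\Phi$ for every $\eta>0$.
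\end{proof}

\section{$C^2$ regularity up to the edges}
For a cone $V$ as in Section 3, let $V^*$ be the set of points of $\overline V$ which lie on at most one facet.

\begin{lemma}\label{lem-blow}
Let $u\in C^2(\Omega)\cap C^{1,1}(\Ob)$ be an admissible solution of \eqref{DP}, with data as in Theorem \ref{thm1}. Let $p\in\Gamma_{n-2}$, $A=D^2\ul(p)$, $f=\psi(p)$ and $\ell_l(y)=\nabla\rho_l(p)\cdot y$.
\begin{itemize}
\item[(a).] If $t_k\to0^+$, then a subsequence of $t_k^{-2}v(p+t_ky)$ converges locally uniformly to a nonnegative solution of \eqref{cone} in $V_p$.
\item[(b).] Assume \eqref{E}. Let $x_k\in\Ob\setminus\Gamma_{n-2}$ tend to $p$, and put $r_k=r(x_k)$. There are an edge $E_{ij}\ni p$, a cone $V=\{\ell_l>0,\ l\in J\}$ with $\{i,j\}\subset J\subset I(p)$, and a point $\bar y\in V^*$, such that along a subsequence
$$w_k(y)=r_k^{-2}\,v\big(x_k+r_k(y-\bar y)\big)$$
converges to a nonnegative solution $w\in C^2(V^*)$ of \eqref{cone}. Moreover $D^2w_k(y_k)\to D^2w(y)$ whenever $y_k\to y\in V^*$. In particular $D^2u(x_k)\to A+D^2w(\bar y)$.
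\end{itemize}
\end{lemma}

\begin{proof}
We have $v\ge0$, because $\cL v\le0$. Both $v$ and $\nabla v$ vanish on $\Gamma_{n-2}$, so in either case the rescaled functions are bounded in $C^{1,1}$ on bounded sets. The Evans-Krylov estimate gives $C^2$ convergence in the interior of the limit domain, along a subsequence, and the Lipschitz bound preserves the zero boundary values. This proves (a).

For (b), we may assume that the distance $r_k$ is attained on a fixed edge $E_{ij}$, and that $\rho_l(x_k)/r_k\to a_l\in[0,\infty]$ for each $l$. Let $J=\{l:a_l<\infty\}$. Then $p\in E_{ij}$ and $\{i,j\}\subset J\subset I(p)$. The $\rho_l$, $l\in J$, are linear in a chart at $p$. So every linear relation among the $\ell_l$, $l\in J$, holds among the $\rho_l$ near $p$, and hence among the $a_l$. Thus there is $\bar y$ with $\ell_l(\bar y)=a_l$ for $l\in J$, and
\begin{equation}\label{faces}
r_k^{-1}\rho_l\big(x_k+r_k(y-\bar y)\big)\to\ell_l(y)\quad\text{in }C^\infty_{loc},\qquad l\in J.
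\end{equation}
For $l\notin J$ the left side tends to $+\infty$. So the rescaled domains converge to $V$. By Lemma \ref{lem-geom}(b) at most one $a_l$ vanishes, that is, $\bar y\in V^*$. Finally, \eqref{third} bounds $D^3w_k$ uniformly near each point of $V^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(2)]
Suppose that such a solution exists. Let $p\in E_{ij}\setminus\Gamma_{n-3}$. By Lemma \ref{lem-blow}(a), Theorem \ref{thm-wedge}(a) and \eqref{ratio}, there is $s\in[0,C]$ with
\begin{equation}\label{notin}
D^2\ul(p)+sN_{ij}(p)\notin\{B\in\cC:F(B)>\psi(p)\}.
\end{equation}
Here $C$ does not depend on $p$, because $\nabla\rho_i,\nabla\rho_j$ are independent on the compact set $E_{ij}$. Condition \eqref{notin} is closed in $(p,s)$, so it holds at every $p\in E_{ij}$ for some $s\ge0$. If $N_{ij}(p)\in\overline{\cC}$ and $F(D^2\ul(p))>\psi(p)$, this contradicts \eqref{conc}.
\end{proof}

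From here to the end of Section 6, we assume \eqref{E} and $u\not\equiv\ul$. For $p\in E_{ij}$, let $S(p)$ be the interval of Lemma \ref{lem-roots} for $A=D^2\ul(p)$, $N=N_{ij}(p)$ and $f=\psi(p)$. Its right endpoint is $s_{ij}(p)$. The next lemma, modelled on \cite[Lemma 4.1]{HS}, keeps the solution away from the smaller root.

\begin{lemma}\label{lem-hopf}
Let $p\in E_{ij}\setminus\Gamma_{n-3}$. Then $v\ge\sigma\rho_i\rho_j$ near $p$, where $\sigma$ is $s_{ij}(p)$ or an interior point of $S(p)$.
\end{lemma}

\begin{proof}
We can take $\sigma=0$ unless $S(p)=[0,s_{ij}(p)]$ with $s_{ij}(p)>0$. In that case Lemma \ref{lem-roots}(b) and concavity give $\la F'(D^2\ul(p)),N_{ij}(p)\ra>0$. Choose coordinates $y=(y_1,y_2,y'')$ centred at $p$, with $y_1=\rho_i$ and $y_2=\rho_j$. For small $\kappa,\eta>0$ and $\zeta\in\R^{n-2}$, $|\zeta|\le\eta$, put
$$b_\zeta=y_1y_2-\kappa|y''-\zeta|^2,\qquad Z=\{0<y_1,y_2<\sqrt\kappa\,\eta,\ |y''|<2\eta\}.$$
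Fix $\kappa,\eta$ so small that $\la F'(D^2\ul),D_x^2b_\zeta\ra\ge c>0$ in $Z$. Then, for all small $\sigma>0$, the function $\ul+\sigma b_\zeta$ is admissible in $Z$ and $F(D^2(\ul+\sigma b_\zeta))\ge\psi$. By \eqref{conc}, $\cL(v-\sigma b_\zeta)\le0$ in $Z$.

On the parts of $\partial Z$ where $y_1y_2=0$ or $|y''|=2\eta$, we have $b_\zeta\le0\le v$. The rest of $\partial Z$ lies in a compact subset of $\Ob\setminus\Gamma_{n-2}$. Since $\cL v\le0$ and $v\not\equiv0$, the strong maximum principle and Hopf's lemma give $v\ge\sigma y_1y_2$ there, for small $\sigma\in(0,s_{ij}(p))$. Hence $v\ge\sigma b_\zeta$ in $Z$. At a point with $|y''|\le\eta$ we take $\zeta=y''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
Let $p\in E_{ij}\setminus\Gamma_{n-3}$, and let $x_k\in\Ob\setminus\Gamma_{n-2}$ tend to $p$. In Lemma \ref{lem-blow}(b) we have $J=\{i,j\}$. By Lemma \ref{lem-hopf} and \eqref{faces}, the limit satisfies $w\ge\sigma\ell_i\ell_j$. Theorem \ref{thm-wedge}(b) gives $w=s_{ij}(p)\ell_i\ell_j$. So $D^2u(x_k)\to H_{ij}(p)$ along a subsequence. Since the sequence was arbitrary, $D^2u$ has the limit $H_{ij}(p)$ at $p$. It therefore extends continuously to $\Ob\setminus\Gamma_{n-3}$.
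\end{proof}

\section{$C^2$ regularity up to faces of higher codimension}
Let $p\in\Gamma_{n-3}$, and let $z$ be a function which is $C^2$ up to the boundary near $p$ and vanishes on $\partial\Omega$. Then $\nabla z(p)=0$, and the quadratic form $D^2z(p)$ vanishes on three distinct hyperplanes. Hence $D^2z(p)=0$. In particular $D^2\ul=D^2\varphi$ on $\Gamma_{n-3}$. By Lemma \ref{lem-roots}(c), conditions (C1) and (C2) hold at $p$ if and only if $s_{ij}(p)=0$ for every edge containing $p$.

\begin{proof}[Proof of Theorem \ref{thm2}(2) and (3)]
{\it Step 1. Necessity of {\rm(C1)} and {\rm(C2)}.} Suppose that $u$ is $C^2$ up to the boundary near $p\in\Gamma_{n-3}$. Then $D^2u(p)=D^2\varphi(p)$, which gives (C1). By Theorem \ref{thm2}(1) and Lemma \ref{lem-roots}(a), we have $\la F'(D^2u),N_{ij}\ra\le0$ on $E_{ij}\setminus\Gamma_{n-3}$. This set is dense in $E_{ij}$, so (C2) follows.

{\it Step 2. Sufficiency.} Let $p\in\Gamma_{n-3}$, and let $x_k\in\Ob\setminus\Gamma_{n-2}$ tend to $p$. Take $E_{ij}$, $V$ and $w$ from Lemma \ref{lem-blow}(b). Conditions \eqref{E}, (C1) and (C2) are the hypotheses of Theorem \ref{thm-zero} for the facets $i,j$ of $V$. Hence $w=0$, and $D^2u(x_k)\to D^2\varphi(p)$ along a subsequence. As before, $D^2u$ has a limit at $p$. Together with part (1), this shows that $u\in C^2(\Ob)$.

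{\it Step 3. Failure of {\rm(C1)}.} In this case $F(D^2\ul(p))>\psi(p)$. By Theorem \ref{thm-unique}, all limits in Lemma \ref{lem-blow}(a) equal the unique nonnegative solution $w$ of \eqref{cone} in $V_p$, and $w$ is homogeneous of degree two. It is not zero, since $0$ is not a solution. It vanishes on at least three facets, so it is not a quadratic polynomial.
\end{proof}

\section{$C^{2,\alpha}$ regularity up to the corners}
In this section constants may depend on $u$ and $p_0$. We work in a neighbourhood of $p_0$ which meets only those faces and edges that contain $p_0$.

\begin{proof}[Proof of Theorem \ref{thm3}]
{\it Step 1. The Hessian on $\Gamma_{n-2}$.} By Theorem \ref{thm2}(1) and Step 1 of Section 5, near $p_0$ we have $D^2v=s_{ij}N_{ij}$ on $E_{ij}$, and $s_{ij}=0$ on $E_{ij}\cap\Gamma_{n-3}$. In particular $s_{ij}$ is continuous. Since $\theta_{ij}(p_0)<\pi/2$, the root $s_{ij}(p_0)$ is simple. By the implicit function theorem, $s_{ij}$ is the restriction of a smooth function. Lemma \ref{lem-geom}(a),(b) with $J=\{i,j,l\}$ now gives
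\begin{equation}\label{sij}
|s_{ij}(p)|\le C\rho_l(p)\quad\text{for }p\in E_{ij}\text{ near }p_0,\quad l\in I(p_0)\setminus\{i,j\}.
\end{equation}
If $p'$ lies on another edge, then some such $\rho_l$ vanishes at $p'$, and so $|D^2v(p)|\le C|p-p'|$. The same holds with $p,p'$ exchanged. Hence $D^2u$ is Lipschitz on $\Gamma_{n-2}$ near $p_0$.

{\it Step 2. A pointwise estimate.} For $p\in E_{ij}\cap B_\delta(p_0)$ put
$$u^p=\ul+s_{ij}(p)\rho_i\rho_j,\qquad z^p=u-u^p.$$
Then $D^2u^p(p)=D^2u(p)$. For small $\delta$, in $\Omega\cap B_\delta(p)$ we have
\begin{equation}\label{zp}
\la a,D^2z^p\ra=g,\qquad a=\int_0^1F'(D^2u^p+tD^2z^p)\,dt,\qquad g=\psi-F(D^2u^p),
\end{equation}
with $g(p)=0$ and $|\nabla g|\le C$. The function $z^p$ vanishes on the faces $i$ and $j$. If $x$ lies on another face, then $|s_{ij}(p)|\le C|x-p|$ by \eqref{sij}, so $|z^p(x)|\le C|x-p|^3$.

Apply Lemma \ref{lem-cone} to the wedge $\{\nabla\rho_i(p_0)\cdot y>0,\ \nabla\rho_j(p_0)\cdot y>0\}$, with $L=F'(D^2u(p_0))$ and $\mu=2+\alpha<\pi/\theta_{ij}(p_0)$. For $x\in\Omega\cap B_\delta(p)$ we have $\nabla\rho_i(p_0)\cdot(x-p)\ge-C\delta|x-p|$, and likewise for $j$. Also $a\to L$ uniformly as $\delta\to0$, because $D^2u$ is continuous. So we can fix $\delta$, independently of $p$, such that
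$$x-p\in V',\qquad\la a(x),D^2\Phi(x-p)\ra\le-c|x-p|^\alpha\quad\text{for }x\in\Omega\cap B_\delta(p).$$
Comparing $\pm z^p$ with a large multiple of $\Phi(x-p)$, we obtain
\begin{equation}\label{ptwise}
|z^p(x)|\le C|x-p|^{2+\alpha}\quad\text{in }\Omega\cap B_\delta(p).
\end{equation}

{\it Step 3. Rescaling.} Let $x\in\Ob\setminus\Gamma_{n-2}$ be close to $p_0$. Let $p\in E_{ij}$ be a point of $\Gamma_{n-2}$ nearest to $x$, and write $r=r(x)$. The ball $B_{2cr}(x)$ meets at most one face. In this ball $|\nabla a|\le C/r$ by \eqref{third}, and $|g|\le Cr$. On the face, $z^p$ is either zero or equal to $-s_{ij}(p)\rho_i\rho_j$ with $|s_{ij}(p)|\le Cr$. The scaled Schauder estimate for \eqref{zp}, together with \eqref{ptwise}, gives $|D^2z^p|\le Cr^\alpha$ and $[D^2z^p]_{C^\alpha}\le C$ in $\Omega\cap B_{cr}(x)$. Therefore
\begin{equation}\label{two}
|D^2u(x)-D^2u(p)|\le Cr^\alpha,\qquad[D^2u]_{C^\alpha(\Omega\cap B_{cr}(x))}\le C.
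\end{equation}
Take two points $x,x'$ near $p_0$ with $r(x')\le r(x)$. If $|x-x'|<cr(x)$, we use the second bound in \eqref{two}. Otherwise we use the first bound at $x$ and at $x'$, and Step 1. In both cases $|D^2u(x)-D^2u(x')|\le C|x-x'|^\alpha$.
\end{proof}

\begin{remark}\label{rem-sharp}
Let $\Omega$ be a convex polytope satisfying \eqref{E}, with affine $\rho_i$. Let $\varphi=\ul=|x|^2/2$, and let $\psi<F(I)$ be constant. We claim that $u$ is not $C^{2,\alpha}$ near $p\in E_{ij}\setminus\Gamma_{n-3}$ if $(2+\alpha)\theta_{ij}>\pi$. The function $z=\ul+s_{ij}\rho_i\rho_j-u$ is nonnegative and not identically zero on $\partial\Omega$, and $\la F'(H_{ij}),D^2z\ra\le0$ by \eqref{conc}. So $z>0$ in $\Omega$. Compare $z$ with the positive homogeneous solution of the linear equation in a cone slightly smaller than $V_p$. This gives $z\ge c|x-p|^\mu$ along a ray from $p$, for some $\mu<2+\alpha$. Since $z$, $\nabla z$ and $D^2z$ vanish at $p$, the claim follows. For the $k$-Hessian equation in a cube, $k\ge2$, we have $\theta_{ij}\to\pi/2$ as $\psi\uparrow F(I)$. Hence no exponent $\alpha>0$ works for all data.
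\end{remark}

\section{The degenerate equation}
\begin{proof}[Proof of Theorem \ref{thm4}]
Suppose first that $\psi$ is smooth and positive, and let $u$ be given by Theorem \ref{thm1}(1). We bound $D^2u$ independently of $\min\psi$.

{\it Step 1. The faces.} The constant in Lemma \ref{lem-mixed} does not depend on $\min\psi$. Letting $\ep\to0$, we see that \eqref{split} holds on $\partial\Omega\setminus\Gamma_{n-2}$ with such a constant. At a point of the face $i$, let $(L,\omega)\in\cK$ and $L\nu=0$. Then $\la L,D^2v\ra$ is a multiple of $\la L,D^2\rho_i\ra$, which vanishes if the face is flat. In the complex case $L$ commutes with the complex structure, so it is a Hermitian form on the complex tangent space. Thus $\la L,D^2\rho_i\ra=0$ if the face is Levi flat. In both cases Lemma \ref{lem-gap}(a) gives
$$\gamma(D^2u,\nu,\psi)=\gamma(D^2\ul,\nu,\psi)\ge c.$$
By Lemma \ref{lem-gap}(b), $|D^2u|\le C_1$ on $\partial\Omega\setminus\Gamma_{n-2}$, with $C_1$ independent of $\min\psi$.

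{\it Step 2. The interior.} Let $|e|=1$ and $z=u_{ee}+C_2|x|^2$, where $C_2$ is chosen from \eqref{lin} so that $\cL z>0$. The function $z$ is bounded. Take $x_k\in\Omega$ with $z(x_k)\to\sup z$ and $x_k\to p$. Then $p\notin\Omega$, and we claim that
\begin{equation}\label{supz}
\sup z\le C_1+C_2|p|^2.
\end{equation}
If $p\notin\Gamma_{n-2}$ this is Step 1. If $p\in\Gamma_{n-2}$, apply Lemma \ref{lem-blow}(b). The function $\tilde z=e\cdot Ae+w_{ee}$ attains its maximum over $V^*$ at $\bar y$, and this maximum is $\sup z-C_2|p|^2$. By Step 1, $\tilde z\le C_1$ on $V^*\cap\partial V$. In $V$ the function $w$ is smooth, and $\la F'(A+D^2w),D^2\tilde z\ra\ge0$ by concavity. So either $\bar y\in\partial V$, or $\tilde z$ is constant by the strong maximum principle. In both cases \eqref{supz} follows. Since $\Delta u>0$, we conclude that $\|u\|_{C^{1,1}(\Ob)}$ is bounded in terms of $F$, $\Omega$, $\ul$ and $\|\psi\|_{C^2}$.

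{\it Step 3. Approximation.} For general $\psi$ and small $t>0$, let $\psi_t$ be the sum of $tF(D^2\ul)$ and a sufficiently fine mollification of $(1-2t)\psi$. Then $0<\psi_t\le F(D^2\ul)$, the $\psi_t$ are bounded in $C^2(\Ob)$, and $\psi_t\to\psi$ uniformly. A subsequence of the corresponding solutions $u_t$ converges uniformly to some $u\in C^{1,1}(\Ob)$.

Let $u$ be twice differentiable at $x\in\Omega$, with Hessian $H$. For $\eta>0$, paraboloids with Hessian $H+\eta I$ touch $u_t$ from above at points tending to $x$. Hence $H\in\overline{\cC}$ and $F(H)\ge\psi(x)$. If $F(H)>\psi(x)$, then $H-\eta I\in\cC$ and $F(H-\eta I)>\psi(x)$ for small $\eta$. Touching $u_t$ from below now gives a contradiction. Thus $F(H)=\psi(x)$.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{lem-geom}]
In a chart at $p\in\partial\Omega$, the set $\Ob$ coincides near the origin with a closed convex polyhedral cone, whose facets are indexed by $I(p)$.

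(a). Distinct facets of such a cone have independent normals. Every face of codimension at least two lies in a face of codimension two. The points lying on exactly two facets are the relative interior points of the faces of codimension two. In particular, if $p\in E_{ij}$, then the face $\{\rho_i=\rho_j=0\}$ of the cone has codimension two and is the closure of such points. This proves (a).

(b). Write a point $y$ of the cone as a nonnegative combination of a fixed finite set of generators. Delete the generators on which $\sum_{l\in J}\rho_l$ is positive. The resulting point lies in the face $\{\rho_l=0,\ l\in J\}$, and its distance from $y$ is at most $C\sum_{l\in J}\rho_l(y)$. This is the first assertion. It gives $r\le C(\rho_i+\rho_j)$ near each point of $\Ob$ where $\rho_i+\rho_j=0$. Near the other points this inequality is trivial, and we conclude by compactness.

(c). Near $p\in\partial\Omega$, take for $e$ a unit vector in $V_p$, and note that the $\rho_l$ with $l\notin I(p)$ have a positive lower bound. Then use compactness.

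(d). Since $\sum_l\chi(\rho_l(x_0)/\ep)=1$, there is $i$ such that $t=\rho_i(x_0)/\ep$ satisfies $\chi(t)\ge1/q$. Then $0\le t<1$, and $-\chi'(t)\ge1/q$ by convexity. Let $C_1$ be a constant for which the second assertion of (b) holds.

Suppose that $r(x_0)\ge4C_1\ep$. Then $\rho_j(x_0)\ge3r(x_0)/(4C_1)$ for all $j\ne i$. If $c_0$ is small, it follows that $\rho_j\ge\ep$ in $B_R(x_0)$. In this ball $\Omega_\ep=\{\rho_i>0\}$, and we take $\rho(y)=R^{-1}\rho_i(x_0+Ry)$.

Otherwise $c_0\le R/\ep\le C$, and we take
$$\rho(y)=1-\sum_l\chi\big(\rho_l(x_0+Ry)/\ep\big).$$
Its $C^4(B_1)$ norm is bounded. Only indices with $\rho_l(x_0)<\ep$ contribute to $\nabla\rho(0)$, and $\chi'\le0$. With $e$ from (c), we therefore have $\partial_e\rho(0)\ge c_0^2/q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} Z. B\l ocki, Interior regularity of the complex Monge-Amp\`ere equation in convex domains, Duke Math. J. 105 (2000), 167--181.

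\bibitem{Ca} L. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation, Ann. of Math. 131 (1990), 135--150.

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second-order elliptic equations II, Comm. Pure Appl. Math. 38 (1985), 209--252.

\bibitem{CNS1} L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second-order elliptic equations I, Comm. Pure Appl. Math. 37 (1984), 369--402.

\bibitem{CNS3} L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations III, Acta Math. 155 (1985), 261--301.

\bibitem{CP} T. Collins and S. Picard, The Dirichlet problem for the $k$-Hessian equation on a complex manifold, Amer. J. Math. 144 (2022), 1641--1680.

\bibitem{Ge} J. L. Gehring, The Hessian equation on nonsmooth $k$-convex domains or in the presence of subsolutions, arXiv:2607.21755.

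\bibitem{GT} D. Gilbarg and N. Trudinger, Elliptic partial differential equations of second order, Springer, 2001.

\bibitem{Gr} P. Grisvard, Elliptic problems in nonsmooth domains, Pitman, 1985.

\bibitem{Gu98} B. Guan, The Dirichlet problem for complex Monge-Amp\`ere equations and regularity of the pluri-complex Green function, Comm. Anal. Geom. 6 (1998), 687--703.

\bibitem{Gu23} B. Guan, The Dirichlet problem for fully nonlinear elliptic equations on Riemannian manifolds, Adv. Math. 415 (2023), 108899.

\bibitem{GS} B. Guan and J. Spruck, Boundary-value problems on $S^n$ for surfaces of constant Gauss curvature, Ann. of Math. 138 (1993), 601--624.

\bibitem{HS} G. Huang and W. Shen, Global regularity for the Dirichlet problem of Monge-Amp\`ere equation in convex polytopes, arXiv:2504.12987.

\bibitem{Kr83} N. V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations in a domain, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.

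\bibitem{LS} N. Q. Le and O. Savin, Global $C^{2,\alpha}$ estimates for the Monge-Amp\`ere equation on polygonal domains in the plane, Amer. J. Math. 145 (2023), 221--249.

\bibitem{Li} S.-Y. Li, On the Dirichlet problems for symmetric function equations of the eigenvalues of the complex Hessian, Asian J. Math. 8 (2004), 87--106.

\bibitem{MZZ} X.-N. Ma, Y. Zhou and J. Zhu, The Dirichlet problem for quaternionic $k$-Hessian equations, arXiv:2611.17792.

\bibitem{PR} V. Pidaparthy and Y. A. Rubinstein, Regularity via subequations, arXiv:2611.14253.

\bibitem{Sa} O. Savin, Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge-Amp\`ere equation, J. Amer. Math. Soc. 26 (2013), 63--99.

\bibitem{SS} L. Silvestre and B. Sirakov, Boundary regularity for viscosity solutions of fully nonlinear elliptic equations, Comm. Partial Differential Equations 39 (2014), 1694--1717.

\bibitem{Tr} N. Trudinger, On the Dirichlet problem for Hessian equations, Acta Math. 175 (1995), 151--164.

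\bibitem{Zh} J. Zhu, Dirichlet problem of quaternionic Monge-Amp\`ere equations, J. Differential Equations 262 (2017), 6174--6199.

\end{thebibliography}

\end{document}
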